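\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\re}{{\mathrm e}}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\1}[1]{{\mathbf 1}\{#1\}}

\title{Persistence of small clusters in diffusive aggregation on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by the kinetics of colloidal aggregation, we study Brownian particles on a line that coalesce on contact, a cluster of mass $m$ having diffusivity $m^{-\alpha}$. This is the continuum form of one-dimensional diffusion-limited cluster--cluster aggregation. We determine the decay of the probability that a given particle has met no other by time $t$. For $\alpha>0$ its logarithm is of order $-t^\beta$, where $\beta=\alpha/\max(\alpha+4,2\alpha+3)$. This differs both from the mean-field exponent and from the one that Hell\'en, Salmi and Alava proposed on the basis of simulations. For $-2<\alpha<0$ we prove their predicted power law, with exponent $2/(2+\alpha)$. For $\alpha>0$ we also find the exponents of both tails of the cluster mass distribution, and show that a Poisson initial condition changes the persistence exponent precisely when $\alpha>3$.
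\end{abstract}

\section{Introduction}
\label{sec:intro}

Irreversible aggregation is a basic mechanism in the chemistry and physics of colloids and aerosols. Suspended particles diffuse and stick together on contact, and the resulting clusters continue to diffuse, at a rate that depends on their size. The standard stochastic model is diffusion-limited cluster--cluster aggregation~\cite{kbj,meakin}. In high dimensions its kinetics are expected to follow Smoluchowski's equations, while in one dimension they are dominated by spatial fluctuations. We refer to~\cite{leyvraz} for scientific background.

The growth of a typical cluster can be predicted by dimensional analysis. The abundance of unusually small clusters cannot, because a cluster stays small only by avoiding its neighbours throughout its history. This is a problem of \emph{persistence}, in the sense surveyed in~\cite{bms}. For one-dimensional aggregation it was posed by Hell\'en, Salmi \& Alava~\cite{ha,hsa1,hsa2}, who studied it by simulation and by mean-field approximation.

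In the present paper we solve this problem for the model in continuous space. Fix $\alpha>-2$, and start with particles of unit mass at the integers. Informally, the dynamics have two components.
\begin{itemize}
\item \emph{Diffusion.} A cluster of mass $m$ performs a Brownian motion with variance $m^{-\alpha}$ per unit time, independently of the other clusters.
\item \emph{Aggregation.} Two clusters that meet are replaced by one cluster carrying their combined mass.
\end{itemize}
The physically usual case is $\alpha>0$, in which heavy clusters are slow.

We state our results in \S\ref{sec:results}, and compare them with earlier predictions in \S\ref{sec:discussion}. In \S\ref{sec:construction} we construct the process and collect some standard tools. The key to the upper bounds for $\alpha>0$ is a large deviations estimate for the displacement of a tagged particle, proved in \S\ref{sec:displacement}. The lower bounds come from cutting the system into pieces and steering each piece separately. The estimates for this are in \S\ref{sec:cutting}, and the proofs for $\alpha>0$ are completed in \S\ref{sec:stretched}. Finally, \S\ref{sec:power} treats $\alpha<0$.

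The model has recently attracted attention from probabilists. Berger, Procaccia \& Sharon~\cite{bps} identified the growth exponent of a typical cluster for a version on $\Z$; see~\cite{bpss} for higher dimensions. The case $\alpha=1$ is the particle system underlying the modified massive Arratia flow~\cite{kon,kr}.

\section{Main results}
\label{sec:results}

Label the particles by $-N,\ldots,N$. Let $X_i(t)$ be the position of particle $i$ at time $t$, and let $M_i(t):=\#\{j:X_j(t)=X_i(t)\}$ be the mass of its cluster. Unless stated otherwise, $X_i(0)=i$. Every estimate at time $t$ is asserted for all $N$ that are large enough in terms of $t$, and no constant depends on $N$. The estimates therefore also hold in any infinite-volume limit. We write $c,C$ for positive, finite constants that depend only on $\alpha$ and may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

The \emph{persistence probability} and the scale of a typical cluster are
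\[ P(t):=\Pr(M_0(t)=1), \text{ and } L(t):=t^{1/(2+\alpha)}. \]
For $\alpha>0$, define
\begin{equation}
\label{eq:exponents}
\beta:=\begin{cases} \dfrac{\alpha}{\alpha+4} & \text{if } \alpha\le1,\\[2ex] \dfrac{\alpha}{2\alpha+3} & \text{if } \alpha>1,\end{cases}
\qquad
\kappa:=\begin{cases} 2+\alpha & \text{if } \alpha\le1,\\[1ex] \dfrac{2(2+\alpha)}{1+\alpha} & \text{if } \alpha>1.\end{cases}
\end{equation}
Here is our first main result.

\begin{theorem}
\label{thm:persistence}
\begin{itemize}
\item[(i)] If $\alpha>0$, then for all $t\ge C$,
\[ \exp(-Ct^\beta)\le P(t)\le\exp(-ct^\beta). \]
\item[(ii)] If $-2<\alpha<0$, then $P(t)=t^{-2/(2+\alpha)+o(1)}$ as $t\to\infty$.
\end{itemize}
\end{theorem}

The remaining case $\alpha=0$ is classical: there $P(t)$ is the probability that three independent Brownian motions have not met, which is of order $t^{-3/2}$.

Our second result describes both tails of the mass distribution.

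\begin{theorem}
\label{thm:mass}
Let $\alpha>0$, set $\mu:=(2+\alpha)\beta$, and let $s\in\N:=\{1,2,\ldots\}$.
\begin{itemize}
\item[(i)] If $s\le cL(t)$, then $-\log\Pr(M_0(t)\le s)\asymp(L(t)/s)^\mu$.
\item[(ii)] If $CL(t)\le s\le ct$, then $-\log\Pr(M_0(t)\ge s)\asymp(s/L(t))^\kappa$.
\end{itemize}
\end{theorem}

In particular, if $F$ is the distribution function of any subsequential limit of $M_0(t)/L(t)$, then
\[ -\log F(x)\asymp x^{-\mu} \text{ as } x\to0, \text{ and } -\log(1-F(x))\asymp x^\kappa \text{ as } x\to\infty. \]
For example, $\alpha=1$ gives $\beta=1/5$, $\mu=3/5$ and $\kappa=3$.

Our last result concerns the \emph{Poisson initial condition}, in which $X_0(0)=0$ and the initial gaps are independent exponential variables with mean $1$.

\begin{theorem}
\label{thm:poisson}
Let $\alpha>0$. For the Poisson initial condition, $-\log P(t)\asymp t^{\min(\beta,1/3)}$ for all $t\ge C$.
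\end{theorem}

Note that $\beta>1/3$ if and only if $\alpha>3$.

The following rough calculation explains~\eqref{eq:exponents} and may serve as a guide to the proofs. Suppose that an interval of length $g\gg L(t)$ is emptied by time $t$, its contents being carried away in $g/m$ clusters of mass $m$. On the logarithmic scale, each cluster pays $g^2m^\alpha/t$ to travel, and $t/m^{2+\alpha}$ to avoid its neighbours. If $\alpha\le1$ it is best to use one heavy cluster. If $\alpha>1$ it is best to use many light ones, with $m^{1+\alpha}=t/g$. In both cases the total cost is $(g/L(t))^\kappa$. A single particle pays $t/g^2$ to remain in the emptied interval, and the two costs balance at $t^\beta$.

\section{Discussion}
\label{sec:discussion}

We compare our results with those of~\cite{ha,hsa1,hsa2}, where the parameter is $\gamma=-\alpha$. The simulations in those papers are on a lattice, and the analysis is in the continuum. The analysis replaces each neighbour of a persistent particle by a Brownian motion with the deterministic diffusivity $L(t)^{-\alpha}$.
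\begin{itemize}
\item For $\alpha<0$ this approximation predicts the exponent $2/(2+\alpha)$, which Theorem~\ref{thm:persistence}(ii) confirms.
\item For $\alpha>0$ it predicts the stretching exponent $\alpha/(2\alpha+4)$. The authors found that this disagreed with their simulations, which suggested $2\alpha/(3\alpha+6)$, although they caution that the asymptotic regime was not reached~\cite[\S III\,D]{hsa2}. Our $\beta$ lies strictly between these two values for every $\alpha>0$.
\item They propose the scaling relation $\mu=(2+\alpha)\beta$, which Theorem~\ref{thm:mass}(i) confirms.
\item They report that the exponent is the same for regular and for random initial conditions. By Theorem~\ref{thm:poisson}, in our model this is true for $0<\alpha\le3$ and false for $\alpha>3$.
\end{itemize}
The idea of balancing the cost of a large gap against the cost of remaining inside it is the Lifshitz argument used in~\cite{hsa2}. What we add to it is the true cost of the gap. The exponent $1/3$ in Theorem~\ref{thm:poisson} is the familiar one for Brownian motion among static Poisson traps~\cite{dv}.

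On the rigorous side, \cite{bps} shows for the lattice model with $\alpha\ge0$ that the mass of a tagged cluster, divided by $L(t)$, is tight in $(0,\infty)$. The case $\alpha=0$ is exactly solvable~\cite{bps,spouge}. We know of no earlier determination of the exponents in \S\ref{sec:results} for any $\alpha\ne0$.

Several questions remain.
\begin{itemize}
\item[(a)] Does $t^{-\beta}\log P(t)$ converge, and can the $o(1)$ in Theorem~\ref{thm:persistence}(ii) be removed?
\item[(b)] Does $M_0(t)/L(t)$ converge in distribution? Our arguments neither use nor prove this.
\item[(c)] We expect the same exponents for lattice random walks, but our proofs are written only for Brownian motion.
\end{itemize}

\section{Construction and decoupling}
\label{sec:construction}

Take finitely many consecutive labels, with non-decreasing initial positions; particles at the same position form a cluster. Run the clusters as independent Brownian motions with the prescribed variances until two meet, merge these two, and continue. We call the resulting process a \emph{system}. The $X_i$ are continuous martingales with $X_i\le X_{i+1}$, each cluster is an interval of labels, each $M_i$ is non-decreasing, and
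\begin{equation}
\label{eq:bracket}
\ud\langle X_i,X_j\rangle_t=\1{X_i(t)=X_j(t)}\,M_i(t)^{-\alpha}\,\ud t .
\end{equation}

For lower bounds we use the following \emph{decoupling}. At finitely many deterministic times, divide the labels into \emph{pieces}, each a union of consecutive clusters, by a rule that depends only on the past. Between these times let the pieces evolve as independent systems. By the Markov property, this process has the law of the original system until two different pieces first touch. So it suffices to bound from below the probability, for the decoupled process, of a suitable event on which pieces never touch.

We use two facts about continuous martingales started at $0$; see~\cite[Chapters IV and V]{ry}. The first is the exponential inequality
\begin{equation}
\label{eq:exponential}
\Pr\bigl(Y(u)\ge y \text{ and } \langle Y\rangle_u\le v \text{ for some } u\bigr)\le\exp(-y^2/(2v)).
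\end{equation}
The second is Knight's theorem: if $Y_1,\ldots,Y_k$ satisfy $\langle Y_i,Y_j\rangle=0$ for $i\ne j$, then, on an enlarged probability space, $Y_i=B_i(\langle Y_i\rangle)$ for independent standard Brownian motions $B_i$. By~\eqref{eq:bracket}, this applies to particles in distinct clusters, stopped when two of them first meet. We also apply it conditionally on the past.

Finally, let $B$ be a standard Brownian motion from $0$. For $y,v>0$,
\begin{equation}
\label{eq:bm-upper}
\Pr(B>-y \text{ on } [0,v])\le yv^{-1/2}, \qquad \Pr(|B|<y \text{ on } [0,v])\le2\re^{-v/y^2}.
\end{equation}
If $\delta>0$, $x\in[\delta,W-\delta]$, and $J\subseteq(0,W)$ is an interval of length at least $W/4$, then
\begin{equation}
\label{eq:bm-box}
\Pr\bigl(x+B\in(0,W)\text{ on }[0,v],\ x+B(v)\in J\bigr)\ge\frac{\delta}{W}\exp\Bigl(-\frac{Cv}{W^2}-\frac{CW^2}{v}\Bigr).
\end{equation}
These are standard consequences of the formulae for killed Brownian motion in~\cite{bs}. Together with the Cameron--Martin formula and symmetry, those formulae also give, for $r>0$ and real $y$, the tube estimate
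\begin{equation}
\label{eq:tube}
\Pr\bigl(|B(u)-uy/v|<r \text{ for all } u\le v\bigr)\ge c\exp\Bigl(-\frac{Cv}{r^2}-\frac{y^2}{2v}\Bigr).
\end{equation}

\section{Displacement estimates}
\label{sec:displacement}

The main result of this section is the following bound, valid for any system. By reflection, there is a corresponding bound for displacement to the left.

\begin{proposition}
\label{prop:displacement}
Let $\alpha>0$ and $n\in\N$. If the system contains the labels $i,\ldots,i+n-1$, and $X_{i+n-1}(0)-X_i(0)\le2n$, then for all $t>0$,
\[ \Pr\Bigl(\sup_{u\le t}X_i(u)-X_i(0)\ge3n\Bigr)\le C\exp\bigl(-c\,(n/L(t))^\kappa\bigr). \]
\end{proposition}

First we bound the probability that many clusters coexist in a small space. This lemma holds for every $\alpha$.

\begin{lemma}
\label{lem:crowding}
Fix $k\ge2$ labels, an interval of length $W$, a time interval of length $\tau$, and $D>0$. The probability that, throughout the time interval, the $k$ particles are in distinct clusters, lie in the given interval, and all have $M_i^{-\alpha}\ge D$, is at most $\exp(k-ck^3D\tau/W^2)$.
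\end{lemma}

\begin{proof}
Group the labels, in order, into $\lfloor k/2\rfloor\ge k/3$ disjoint pairs. On the event in question the gaps within the pairs sum to at most $W$, so at each time at least $k/6$ of these gaps are at most $6W/k$. Divide time into steps of length $(12W/k)^2/D$, and select the small gaps at the start of each step. As long as the event holds, they are positive, orthogonal martingales whose quadratic variations grow at rate at least $D$. By Knight's theorem and~\eqref{eq:bm-upper}, the conditional probability that the event continues to hold through a given step is at most $2^{-k/6}$. There are $\lfloor k^2D\tau/(144W^2)\rfloor$ complete steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:displacement}]
Let $J=\{i,\ldots,i+n-1\}$ and $Y_j=X_j-X_j(0)$. On the event in the proposition there is a time $u\le t$ at which $Y_j(u)\ge n$ for every $j\in J$.

Suppose that $\alpha\le1$. By~\eqref{eq:bracket}, the quadratic variation of $\sum_{j\in J}Y_j$ grows at rate
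\[ \sum_{\text{clusters } \mathcal C}|\mathcal C\cap J|^2|\mathcal C|^{-\alpha}\le\sum_{\mathcal C}|\mathcal C\cap J|^{2-\alpha}\le n^{2-\alpha}. \]
The sum must reach $n^2$, so~\eqref{eq:exponential} gives the bound $\exp(-n^{2+\alpha}/(2t))$, as required.

Now suppose that $\alpha>1$. Set $m=(t/n)^{1/(1+\alpha)}$ and $\rho=n/m$, so that $\rho^2=(n/L(t))^\kappa$. We may assume that $\rho$ is large. We decompose the displacement according to the mass at which it takes place. Let $\sigma_j$ be the first time that $|Y_j|=n$, and for $q\in\{1,2,4,\ldots\}$ define
\[ Z_q(u):=\sum_{j\in J}\int_0^{u\wedge\sigma_j}\1{q\le M_j<2q}\,\ud(Y_j^2). \]
On our event, $\sum_qZ_q(t)=n^3$. Put $\varepsilon=\min(\frac13,\frac{\alpha-1}{4})$ and $w_q=w_*\min(q/m,m/q)^\varepsilon$, where $w_*=w_*(\alpha)\in(0,1)$ is small enough that $\sum_qw_q<1$. It suffices to show that
\begin{equation}
\label{eq:class-sum}
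\sum_q\Pr(Z_q(t)\ge w_qn^3)\le C\re^{-c\rho^2}.
\end{equation}
By It\^o's formula and~\eqref{eq:bracket}, $Z_q$ has drift at most $nq^{-\alpha}$, and the quadratic variation of its martingale part grows at rate at most $8n^3q^{1-\alpha}$. Hence, by~\eqref{eq:exponential},
\begin{equation}
\label{eq:class}
\Pr\bigl(Z_q(u)\ge\tfrac12w_qn^3\bigr)\le\exp\Bigl(-\frac{w_q^2n^3q^{\alpha-1}}{256u}\Bigr), \text{ provided } u\le\tfrac14w_qn^2q^\alpha.
\end{equation}

If $q\ge m$, take $u=t=nm^{1+\alpha}$ in~\eqref{eq:class}, which is allowed once $w_*\rho\ge4$. The resulting bound is at most $\exp(-c\rho^2(q/m)^{(\alpha-1)/2})$, and the sum over such $q$ is at most $C\re^{-c\rho^2}$.

If $q<m$, write $w=w_q$, $r=n/q>\rho$, and $\tau=nq^{1+\alpha}<t$. Since $\varepsilon\le1/3$, we have $wr\ge w_*\rho$ and $w^3r^2\ge w_*^3\rho r$. Taking $u=\tau$ in~\eqref{eq:class} gives
\[ \Pr\bigl(Z_q(\tau)\ge\tfrac12wn^3\bigr)\le\re^{-cw^2r^2}\le\re^{-c\rho r}. \]
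It remains to consider the event that $Z_q(t)-Z_q(\tau)\ge\frac12wn^3$. Call $j\in J$ \emph{late} if $\sigma_j>\tau$ and $M_j(\tau)<2q$. Only late labels contribute to $Z_q(t)-Z_q(\tau)$. Each contributes at most $n^2$, because $M_j$ lies in $[q,2q)$ during a single time interval. So there are at least $wn/2$ late labels.

Split $J$ into its $2q$ residue classes modulo $2q$, each of size at most $r$. A proportion at least $w/8$ of these classes must contain at least $k:=\lceil wr/8\rceil$ late labels, and $2\le k\le r$ for $\rho$ large. Throughout $[0,\tau]$, the late labels of one residue class are in distinct clusters, have masses less than $2q$, and lie in a fixed interval of length $4n$. By Markov's inequality, a union bound over subsets of a class, and Lemma~\ref{lem:crowding}, the probability of all this is at most
\[ \frac8w\,2^r\exp\Bigl(k-\frac{ck^3\tau}{q^\alpha n^2}\Bigr)\le\exp(Cr-cw^3r^2)\le\re^{-c\rho r}, \]
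for $\rho$ large. Summing over $q<m$ completes the proof of~\eqref{eq:class-sum}.
\end{proof}

The proof involves only the labels in $J$. So Proposition~\ref{prop:displacement} remains true if, at deterministic times, we discard clusters that contain none of those labels.

\section{Cutting and gathering}
\label{sec:cutting}

Throughout this section $\alpha>0$. The first lemma shows how to gather a system into a single cluster. Its cost does not depend on the number of clusters initially present.

\begin{lemma}
\label{lem:gather}
Suppose that a system of total mass $M$ starts in $[\delta,W-\delta]$, where $\delta>0$, and let $T>0$. With probability at least
\[ \Bigl(\frac{\delta}{W}\Bigr)^3\exp\Bigl(-\frac{CT}{M^\alpha W^2}-\frac{CM^\alpha W^2}{T}\Bigr), \]
it stays in $(0,W)$ during $[0,T]$, and at time $T$ is a single cluster in $[W/3,2W/3]$.
\end{lemma}

\begin{proof}
Let $Y\le Y'$ be the two extreme particles, and $\sigma$ their meeting time. Up to time $\sigma$, Knight's theorem gives $Y=Y(0)+B(\langle Y\rangle)$ and $Y'=Y'(0)-B'(\langle Y'\rangle)$, with $B,B'$ independent. Put $v=TM^{-\alpha}/2$. Suppose that $B$ and $B'$ both stay above $-\delta/2$ on $[0,v]$, and exceed $W$ at time $v$. Then $\delta/2\le Y\le Y'\le W-\delta/2$ until either $\sigma$ occurs or one of the quadratic variations reaches $v$. The second alternative would force $Y>W$ or $Y'<0$, so $\sigma$ comes first. Both quadratic variations grow at rate at least $M^{-\alpha}$, and hence $\sigma\le T/2$.

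Apply~\eqref{eq:bm-box} to each of $B$ and $B'$ in the interval $(-\delta/2,2W)$. This bounds from below the probability that the system merges by time $T/2$ without leaving $[\delta/2,W-\delta/2]$. After time $\sigma$ the system is one Brownian particle of mass $M$, and the strong Markov property and a third application of~\eqref{eq:bm-box} finish the proof.
\end{proof}

Keeping two prescribed neighbouring particles apart has a probability that vanishes in the scaling limit. To obtain bounds that are uniform in the scale, we instead separate the system at gaps that have opened by themselves. A \emph{cut near $y$, at scale $m$ and with margin $\delta$}, consists of a label $i$ and a point $w$, both within distance $m/10$ of $y$, such that $X_i\le w-\delta$ and $X_{i+1}\ge w+\delta$. We call $w$ the \emph{wall} of the cut.

\begin{lemma}
\label{lem:cut}
Let $m\ge300$, $T>0$, and $\rho:=m/L(T)\ge2$. Suppose that the system contains all labels $i$ within distance $m/10$ of $y$, with $X_i(0)=i$. With probability at least $1-C\re^{-c\rho}$, there is at time $T$ a cut near $y$ at scale $m$ with margin $m\rho^{-C}$. This remains true if clusters containing none of these labels are discarded at deterministic times.
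\end{lemma}

\begin{proof}
Let $i_\pm=\lfloor y\pm m/30\rfloor$, and let $E$ be the event that neither of these two particles is displaced by $m/100$ during $[0,T]$. Proposition~\ref{prop:displacement} with $n=\lfloor m/300\rfloor$ shows that $\Pr(E)\ge1-C\re^{-c\rho}$. On $E$, all the particles between $i_-$ and $i_+$ stay within $m/10$ of $y$, and $X_{i_+}(T)-X_{i_-}(T)\ge m/25$.

If such a particle has $M_i(T)<2q$, then $\langle X_i\rangle_T\ge T(2q)^{-\alpha}$. So, by~\eqref{eq:bm-upper},
\[ \Pr(E\cap\{M_i(T)<2q\})\le2\exp\bigl(-c\,(m/q)^\alpha\rho^{-2-\alpha}\bigr). \]
A cluster with mass in $[q,2q)$ lying strictly between $i_-$ and $i_+$ supplies at least $q$ such labels. By Markov's inequality, the probability that $E$ occurs and such a cluster exists is at most $m/q$ times the last bound. Summing over the powers of two $q$ with $m/q\ge\rho^{(3+\alpha)/\alpha}$ gives at most $C\re^{-c\rho}$. Outside these events there are at most $\rho^{(3+\alpha)/\alpha}$ clusters strictly between $i_-$ and $i_+$. Place the wall at the midpoint of the largest gap between $X_{i_-}(T)$ and $X_{i_+}(T)$.
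\end{proof}

We also need to keep the outermost pieces behind their walls. Let $Y$ be a continuous martingale starting at or above $w+\delta$, where $w\ge0$, and let $b\ge\delta$. For any bounded time interval, optional stopping gives
\begin{equation}
\label{eq:wall}
\Pr\bigl(Y \text{ stays above } w+\delta/2, \text{ or } Y \text{ visits } [2b,\infty)\bigr)\ge\frac{\delta}{4b}.
\end{equation}
We will take $Y$ to be the leftmost particle of a piece, and use Proposition~\ref{prop:displacement} to show that the second alternative is unlikely.

\section{Stretched exponential regime}
\label{sec:stretched}

In this section $\alpha>0$, and we prove Theorems~\ref{thm:persistence}(i), \ref{thm:mass} and~\ref{thm:poisson}. The main task is to open a growing gap around a cluster whose mass is of order $a$. We double the gap in successive stages. Set $\xi:=2\beta/(1-\beta)$, which is $\alpha/2$ if $\alpha\le1$ and $2\alpha/(\alpha+3)$ if $\alpha>1$. For $k\ge0$, define
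\[ g_k:=2^ka,\quad t_k:=2^{(2+\xi)k}a^{2+\alpha},\quad n_k:=\begin{cases}1&\text{if }\alpha\le1,\\ 2^{\lfloor\xi k/2\rfloor}&\text{if }\alpha>1,\end{cases}\quad m_k:=\frac{g_k}{n_k}. \]
Since $\xi<2$, we have $m_{k+1}/m_k\in\{1,2\}$ and $m_k\ge2^{ck}a$. Direct substitution gives
\begin{equation}
\label{eq:costs}
n_k\Bigl(k+1+\frac{t_k}{m_k^{2+\alpha}}+\frac{m_k^\alpha g_k^2}{t_k}\Bigr)\le C2^{\xi k}, \text{ and } \frac{t_k}{a^\alpha g_k^2}=2^{\xi k}.
\end{equation}
Indeed, the two fractions inside the parentheses are $2^{-\xi k}$ and $2^{\xi k}$ if $\alpha\le1$, and are both of order $n_k$ if $\alpha>1$. Given $t\ge t_0$, let $K$ be the least $k$ with $t_k\ge t$. Then
\begin{equation}
\label{eq:K}
2^{\xi K}\asymp(t/a^{2+\alpha})^\beta=(L(t)/a)^\mu.
\end{equation}

Define the grids $G_k:=\{a\}\cup(m_k\Z\cap(a,4g_k])$. The points of \emph{level $0$} are those of $G_0$ and their negatives. For $k\ge1$, the points of \emph{level $k$} are those of $G_k\cap(2g_k,4g_k]$ and their negatives.

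We decouple the system as follows. At a time $T_k$, for $0\le k\le K$, we cut it near every point $y$ of level $k$, at scale $m_k$, and call the wall $w(y)$. If the cuts do not all exist, we make no further cuts. The two pieces beyond $w(\pm4g_k)$ are the \emph{outer pieces}, and the cuts of the next level are made in them. The other pieces are \emph{inner}, and the one containing label $0$ is \emph{central}. The \emph{outer process} is the process in which inner pieces are discarded as soon as they are formed.

\begin{lemma}
\label{lem:outer}
Let $a\ge300$. There are deterministic times $T_0\le\cdots\le T_K\le T_{K+1}:=t_K$, with $T_k\le t_k/2$ for $k\le K$, and margins $\delta_k\ge m_k\re^{-C(k+1)}$, such that the following event has probability at least $\exp(-C(K+1)^2)$. For each $k\le K$, the cuts of level $k$ exist with margin $\delta_k$, and during $[T_k,T_{k+1}]$ the outer pieces stay at least $\delta_k/2$ beyond $w(\pm4g_k)$.
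\end{lemma}

\begin{proof}
Let $A$ be a large constant, to be fixed at the end of the proof; until then $c$ and $C$ do not depend on $A$. For $k\le K$ put $\rho_k=A(m_k/a)^{1/2}$, define $T_k$ by $L(T_k)=m_k/\rho_k=(am_k)^{1/2}/A$, and let $\delta_k=m_k\rho_k^{-C}$ be the margin from Lemma~\ref{lem:cut}. The $T_k$ are non-decreasing. Also $(am_k)^{1+\alpha/2}\le Ct_k$, so $T_k\le t_k/2$ for $A$ large.

Let $p_k$ be the probability that the required cuts exist up to level $\min(k,K)$, and that the outer pieces behave as required up to time $T_k$. In the outer process, the labels involved in the cuts of level $k$ have not been discarded at earlier levels. So, by Lemma~\ref{lem:cut}, these cuts fail to exist with probability at most $C2^k\exp(-cA2^{ck})$. In particular, $p_0\ge1/2$ for $A$ large.

Put $b=\lceil A4^{k+2}a\rceil$. If the right outer piece lies entirely in $[2b,\infty)$ at some time in $[T_k,T_{k+1}]$, then particle $b$ has been displaced by $b$. Since $L(T_{k+1})\le g_{k+1}$, Proposition~\ref{prop:displacement} bounds the probability of this by $C\exp(-cA2^k)$. The same holds on the left. Applying~\eqref{eq:wall} to the two outer pieces, which are conditionally independent given the past at time $T_k$, we obtain
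\[ p_{k+1}\ge\Bigl(\frac{\delta_k}{4b}\Bigr)^2p_k-C2^k\exp(-cA2^{ck})\ge(A2^k)^{-C}p_k-C2^k\exp(-cA2^{ck}). \]
For $A$ large, induction shows that the subtracted term is always at most half of the other term, and that $p_k\ge\exp(-C(k+1)^2\log A)$. Now fix $A$.
\end{proof}

Next we steer the inner pieces.

\begin{lemma}
\label{lem:inner}
Condition on the outer process, and suppose that the event in Lemma~\ref{lem:outer} occurs. The non-central inner pieces can be regrouped at the times $t_k$ so that, with probability at least $\exp(-C2^{\xi K})$, no two pieces touch by time $t_K$.
\end{lemma}

\begin{proof}
We impose a sequence of requirements, and refer to minus the logarithm of a conditional probability as a \emph{cost}. We describe the right-hand side; the left is treated symmetrically.

\emph{Waiting.} There are at most $Cn_k$ inner pieces formed at time $T_k$. Each has mass of order $m_k$. It lies in a box, bounded by two consecutive walls, whose length is of order $m_k$, and it is at distance at least $m_k\re^{-C(k+1)}$ from those walls. We require it to remain in this box until time $t_k$, and then to be a single cluster in the middle third. By Lemma~\ref{lem:gather} and~\eqref{eq:costs}, the total cost for level $k$ is at most $C2^{\xi k}$.

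\emph{Moving.} We arrange inductively that the following holds at time $t_k$, where $e_0:=w(a)$ and $e_k:=g_k$ for $k\ge1$. The labels between the cuts near $a$ and $4g_k$ are grouped into pieces by the cuts near the points of $G_k$. These pieces lie in consecutive boxes that fill $[e_k,w(4g_k)]$. Each box has length of order $m_k$, and its piece is at distance at least $cm_k$ from its ends. Note that there are between $3n_k$ and $4n_k$ such pieces, each with mass of order $m_k$. For $k=0$ all this is supplied by the waiting step.

Let $k<K$. During the first half of $[t_k,t_{k+1}]$, use Lemma~\ref{lem:gather} to gather each piece into a single cluster in the middle third of its box. Divide $[g_{k+1},w(4g_k)]$ into equal new boxes, one for each piece; these also have length of order $m_k$. During the second half, require each cluster to stay within $cm_k$ of the straight space-time line from its position to the centre of its new box. At both ends of this time interval, and hence throughout it, the lines are separated from one another, and from $e_k$ and $w(4g_k)$, by at least a constant times $m_k$. So, for $c$ small, the tubes are disjoint and lie in $(e_k,w(4g_k))$. Each displacement is at most $5g_k$. By Lemma~\ref{lem:gather}, \eqref{eq:tube} and~\eqref{eq:costs}, the total cost is at most $C2^{\xi k}$.

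Each interval of the grid $G_{k+1}$ inside $[a,4g_k]$ is the union of one or two intervals of $G_k$. Combine the corresponding pieces and boxes, and append the pieces of level $k+1$, which have been waiting until time $t_{k+1}$. This gives the required arrangement at time $t_{k+1}$.

\emph{The central piece.} During $[t_k,t_{k+1}]$, require this piece to stay in the box $(-g_k,g_k)$, or $(w(-a),w(a))$ if $k=0$, and to finish in the middle third. Its mass is of order $a$, so by Lemma~\ref{lem:gather} and~\eqref{eq:costs} the cost is at most $C2^{\xi k}$.

Under these requirements different pieces always occupy disjoint regions. Summing the costs over $k\le K$ gives the result.
\end{proof}

We can now prove the theorems.

\begin{proof}[Proof of Theorems~\ref{thm:persistence}(i) and~\ref{thm:mass}(i)]
The first is the case $s=1$ of the second. If $M_0(t)\le s$, then $\langle X_0\rangle_t\ge ts^{-\alpha}$. Distinguishing whether or not $X_0$ leaves $(-3n,3n)$, we obtain from Proposition~\ref{prop:displacement} and~\eqref{eq:bm-upper} that
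\begin{equation}
\label{eq:lifshitz}
\Pr(M_0(t)\le s)\le C\exp\bigl(-c\,(n/L(t))^\kappa\bigr)+2\exp\bigl(-ts^{-\alpha}/(9n^2)\bigr).
\end{equation}
Put $x=t/s^{2+\alpha}$ and $n=\lceil sx^{(1-\beta)/2}\rceil$. By~\eqref{eq:exponents}, $\kappa(\frac{1-\beta}{2}-\frac1{2+\alpha})=\beta$, so both exponents in~\eqref{eq:lifshitz} are of order $x^\beta=(L(t)/s)^\mu$. This proves the upper bound on the probability.

For the lower bound, suppose first that $s\ge900$, and take $a=s/3$. The central piece has mass at most $2.2a\le s$, so the bound follows from Lemmas~\ref{lem:outer} and~\ref{lem:inner} with~\eqref{eq:K}.

If $s<900$, it suffices to treat $s=1$. Take $a=10$, and make all the cuts at time $0$, with walls $w(\pm y)=\pm(y+\frac12)$ and margins $\frac12$. By~\eqref{eq:wall} with $b=\lceil A4^{K+2}a\rceil$, and Proposition~\ref{prop:displacement} applied to its innermost particle, each of the two final outer pieces stays behind its wall until time $t_K$ with probability at least
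\begin{equation}
\label{eq:outer-zero}
(8b)^{-1}-C\exp(-cA2^K),
\end{equation}
which exceeds $(16b)^{-1}$ if $A$ is a large constant. Now follow the proof of Lemma~\ref{lem:inner}, with one change. During $[0,t_0]$, treat the three middle boxes as a single piece. Require it to stay in their union, particle $0$ to remain alone and finish in the middle third of the central box, and the other particles to finish as one cluster in the middle third of each adjacent box. This event involves a fixed finite system and has positive probability. All masses still have the orders used in that proof, so $P(t)\ge\exp(-C2^{\xi K})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}(ii)]
If $M_0(t)\ge s$, then particle $0$ has met one of the particles $\pm k$, where $k=\lfloor s/2\rfloor$. One of the two has moved at least $k/2$ towards the other, and Proposition~\ref{prop:displacement} with $n=\lfloor k/6\rfloor$ gives the upper bound on the probability.

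For the lower bound, put $x=s/L(t)$, which we may take to be large. Let $m=s$ if $\alpha\le1$, and $m=(t/s)^{1/(1+\alpha)}=sx^{-\kappa/2}$ if $\alpha>1$. The assumptions on $s$ ensure that $300\le m\le s$. Let $n=\lceil2s/m\rceil$, and define $T\le t/4$ by $L(T)=m/(2x)$. By Lemma~\ref{lem:cut}, with probability at least $1/2$ there are cuts at time $T$, at scale $m$ and with margin $mx^{-C}$, near all the points $\pm(j+\frac12)m$, $0\le j\le n$. Decouple along them. By~\eqref{eq:wall} with $b=5s$, and Proposition~\ref{prop:displacement} for the particles $\pm b$, the probability that the cuts exist and both outer pieces stay behind their walls until time $t$ is at least $x^{-C}-C\exp(-cx^\kappa)\ge\frac12x^{-C}$.

During $[T,t/2]$, gather each inner piece into the middle third of its box. Then attach to each non-central inner cluster an independent Brownian path on $[t/2,t]$, which it follows until its next collision. Require the paths on the right to travel a distance $10s$ to the left, in disjoint parallel tubes of radius $cm$, and the paths on the left to do the reverse. By Lemma~\ref{lem:gather} and~\eqref{eq:tube}, these requirements have total cost at most
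\[ Cn\Bigl(\log x+\frac{t}{m^{2+\alpha}}+\frac{m^\alpha s^2}{t}\Bigr)\le Cx^\kappa. \]
Until one of the two outermost of these clusters is absorbed, they can collide only with the cluster containing particle $0$. The two outermost tubes cross, so by time $t$ that cluster has absorbed all $n$ pieces on at least one side. Its mass is then at least $0.8nm\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $\beta'=\min(\beta,1/3)$. The hypothesis on the initial positions in Proposition~\ref{prop:displacement} fails with probability at most $\re^{-cn}$. So~\eqref{eq:lifshitz} holds with an additional term $2\re^{-cn}$. Taking $s=1$ and $n=\lceil t^{(1-\beta')/2}\rceil$ gives $P(t)\le C\exp(-ct^{\beta'})$.

To show that $P(t)\ge\exp(-Ct^\beta)$, repeat the argument for $s=1$ above, with walls $w(y)=y$. Require that initially there are no particles within distance $\frac12$ of a wall, and that the number in each box is between half and twice its length. There are at most $C2^{\xi K}$ boxes, and each satisfies these conditions independently with probability at least $c$. Beyond the last walls the particles are still Poisson, so~\eqref{eq:outer-zero} acquires only a further error $C\re^{-cb}$. The rest of the argument is unchanged.

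Finally, let $\alpha>3$ and $g=t^{1/3}$. With probability $\re^{-4g}$, particle $0$ is initially alone in $[-2g,2g]$. It stays in $(-g,g)$ until time $t$ with probability at least $\re^{-Cg}$. Since $g/L(t)\to\infty$, \eqref{eq:wall} with $w=\delta=g$ and $b=\lceil4g\rceil$, together with Proposition~\ref{prop:displacement}, shows that the particles on each side stay outside $[-g,g]$ with probability at least $c$. Hence $P(t)\ge\exp(-Ct^{1/3})$.
\end{proof}

\section{Power-law regime}
\label{sec:power}

In this section we prove Theorem~\ref{thm:persistence}(ii). Write $\gamma:=-\alpha\in(0,2)$ and $z:=1/(2-\gamma)>1/2$, so that $L(t)=t^z$. A persistent particle is now much slower than a typical cluster. If its two neighbours were typical, each would avoid it with probability about $1/L(t)$. The difficulty is that the neighbours may also be light and slow. We deal with this by following several clusters on each side.

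\begin{lemma}
\label{lem:range}
Let $r>0$, $0<\theta\le1/4$, and $r_i:=r+\theta|i|$. Suppose that a system has $|X_i(0)-i|\le r_i/2$ for all its labels, and let $\zeta$ be the first time that $|X_i-i|=r_i$ for some $i$. Then $M_i\le1+6r_i$ up to time $\zeta$, and
\[ \Pr(\zeta\le t)\le2\sum_{i\in\Z}\exp\Bigl(-\frac{r_i^2}{8t(1+6r_i)^\gamma}\Bigr). \]
\end{lemma}

\begin{proof}
If $i$ and $j$ are in the same cluster by time $\zeta$, then $|i-j|\le r_i+r_j\le2r_i+|i-j|/4$, so $|i-j|\le3r_i$. Now apply~\eqref{eq:exponential} to each particle, stopped at $\zeta$.
\end{proof}

For $R\in\N$, call a configuration \emph{$R$-regular} if $M_0=1$ and $|X_i-i|\le R+|i|/8$ for all $i$.

\begin{proposition}
\label{prop:power}
For each $\varepsilon>0$ there is $C_\varepsilon<\infty$ such that, for all $R\in\N$, all $R$-regular initial configurations, and all $t\ge1$,
\[ \Pr(M_0(t)=1)\le C_\varepsilon t^\varepsilon(R/L(t))^2. \]
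\end{proposition}

\begin{proof}
We may assume that $t$ is large and $R\le L(t)$. Let $\ell=\lceil t^\eta\rceil$, with $\eta>0$ small. By a \emph{scale} we mean a number $g=2^jR\le L(t)$ with $j\ge0$ an integer, and we write $\tau_g=g^{2-\gamma}$. The \emph{class} of a mass is the interval $[q,2q)$ containing it, where $q$ is a power of two.

We claim that, outside an event whose probability decays faster than every power of $t$, the following hold for every scale $g$.
\begin{itemize}
\item[(a)] For all $i$ and all $u\le\tau_g$, $|X_i(u)-i|<\ell g+|i|/4$.
\item[(b)] For all $u\le\tau_g$ with $M_0(u)=1$, $|X_0(u)|\le R+\ell\tau_g^{1/2}$.
\item[(c)] At time $\tau_g/2$, each of the two windows of labels $\pm[\ell g,2\ell g]$ meets a cluster of mass at least $g/\ell$.
\end{itemize}
Lemma~\ref{lem:range} gives (a), and~\eqref{eq:exponential} gives (b). Suppose that (a) holds and (c) fails for one window. Divide $[0,\tau_g/2]$ into $H=\lceil\log_2g\rceil+1$ equal intervals. Each label in the window changes class at most $H-1$ times, so it keeps its class throughout one of these intervals. Hence there are an interval, and a class $[q,2q)$ with $q<g/\ell$, that serve for at least $\ell g/H^2$ labels. Among these we can find $k=\lceil\ell g/(2qH^2)\rceil\ge2$ labels that are in distinct clusters throughout the interval. By (a), they lie in a fixed interval of length $C\ell g$. By Lemma~\ref{lem:crowding} with $D=q^\gamma$, the probability of this, for a given interval and class, is at most
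\[ (2\ell g)^k\exp\bigl(k-ck(g/q)^{2-\gamma}H^{-5}\bigr). \]
Since $g/q>\ell$ and $H\le C\log t$, the claim follows.

Let $E_g$ be the event that $M_0(\tau_g)=1$ and that (a)--(c) hold at all scales up to $g$. It is determined by time $\tau_g$. We next show that
\begin{equation}
\label{eq:step}
\Pr(E_h)\le\ell^C(g/h)^2\,\Pr(E_g), \text{ for all scales } g\le h\le g^{2z}.
\end{equation}
We may assume that $\tau_g\le\tau_h/2$, since otherwise $h/g$ is bounded.

For each scale $f\in[g,h]$, \emph{mark} the endpoints of the windows $\pm[\ell f,2\ell f]$ and the multiples of $\lceil f/\ell\rceil$ inside them. A cluster of mass at least $f/\ell$ that meets such a window contains one of its marked labels. There are at most $C\ell^2\log t$ marked labels. On $E_h$, each changes class at most $C\log t$ times by time $\tau_h$, by the mass bound in Lemma~\ref{lem:range}. Divide $[\tau_h/2,\tau_h]$ into $\ell^3$ equal intervals. On $E_h$ there is one of these, $[u,u']$ say, during which no marked label changes class.

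On $E_h$, construct scales $f_j$ and marked labels $i_j$ as follows. Start with $f_1=g$. Given $f_j$, use (c) to choose a marked label $i_j\in[\ell f_j,2\ell f_j]$ with $M_{i_j}(u')\ge f_j/\ell$. Let $f_{j+1}$ be the least scale in $[g,h]$ that is at least $\max(4f_j,M_{i_j}(u'))$, or $h$ if there is none. Stop at the first $j=k$ for which $f_{k+1}=h$ or $k\ge2z$. For $j<k$, the cluster of $i_j$ at time $u'$ contains only labels less than $2\ell f_j+f_{j+1}\le\ell f_{j+1}$. So $i_1,\ldots,i_k$ are in distinct clusters up to time $u'$. Moreover $M_{i_j}(u')\ge f_{j+1}/(8\ell)$, and the class of $i_j$ is constant on $[u,u']$. Hence
\[ \langle X_{i_j}\rangle_{u'}-\langle X_{i_j}\rangle_{\tau_g}\ge\ell^{-C}f_{j+1}^\gamma h^{2-\gamma}. \]
On the other hand, $X_{i_j}(\tau_g)\le4\ell f_j$ by (a). Since $\tau_h\le g^2$, (b) gives $X_{i_j}>X_0\ge-2\ell g$ up to time $u'$. So $X_{i_j}$ does not fall by $6\ell f_j$ from its value at time $\tau_g$.

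Make the same construction on the left, with the same interval $[u,u']$. The clusters on the two sides are distinct, because particle $0$ separates them. There are at most $\ell^C$ possible choices for the interval, the labels and the scales. Fix one choice, and condition on the past at time $\tau_g$. By Knight's theorem and~\eqref{eq:bm-upper}, the conditional probability of the properties just listed is at most a product of two factors, one for each side. The factor for the right side is
\[ \prod_{j=1}^k\frac{\ell^Cf_j}{f_{j+1}^{\gamma/2}h^{1-\gamma/2}}
=\ell^{Ck}\frac{g}{f_{k+1}}\prod_{j=1}^k\Bigl(\frac{f_{j+1}}{h}\Bigr)^{1/(2z)}
\le\ell^{Ck}\frac{g}{f_{k+1}}\Bigl(\frac{f_{k+1}}{h}\Bigr)^{k/(2z)}\le\ell^{Ck}\,\frac gh, \]
where the last inequality holds because $f_{k+1}=h$ or $k\ge2z$. Since $k\le2z+1$, this proves~\eqref{eq:step}.

Fix $\delta\in(0,z)$. Starting from the least scale that is at least $t^\delta$, we reach the largest scale in a number of applications of~\eqref{eq:step} that is bounded in terms of $\alpha$ and $\delta$, because $2z>1$. Hence $\Pr(M_0(t)=1)\le\ell^{C(\delta)}(t^\delta R/L(t))^2$ for large $t$. Choose first $\delta$ and then $\eta$ small.
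\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:persistence}(ii)]
The upper bound is Proposition~\ref{prop:power} with $R=1$. For the lower bound, let $S$ be the time of the first collision of particle $0$, and consider the product of its two gaps,
\[ V:=(X_1-X_0)(X_0-X_{-1}). \]
By~\eqref{eq:bracket}, $V(u\wedge S)+(u\wedge S)$ is a martingale, as in the classical case of three independent Brownian motions. Also $V(S)=0$.

Suppose first that the initial configuration is $R$-regular, with $V(0)\ge R^2/4$. Fix $\varepsilon_0\in(0,2z-1)$. By Proposition~\ref{prop:power},
\[ \Exp(S\wedge t)\le R^{1/z}+C_{\varepsilon_0}R^2\int_{R^{1/z}}^\infty u^{\varepsilon_0-2z}\,\ud u\le CR^{(1+\varepsilon_0)/z}. \]
The last exponent is less than $2$, so we can fix $R$ large enough that $\Exp(S\wedge t)\le R^2/8$ for all $t$. Let $\varepsilon>0$, and define $\zeta$ as in Lemma~\ref{lem:range}, with $\theta=1/4$ and $r=t^{z+\varepsilon}$, where $t$ is large. Up to time $\zeta$ we have $V\le(2r+2)^2$. By optional stopping,
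\[ R^2/8\le\Exp V(t\wedge S\wedge\zeta)\le(2r+2)^2\bigl(\Pr(S>t)+\Pr(\zeta\le t)\bigr). \]
Since $\Pr(\zeta\le t)$ decays faster than every power of $t$, we get $\Pr(S>t)\ge ct^{-2z-2\varepsilon}$ for large $t$.

It remains to reach such a configuration from $X_i(0)=i$, with probability bounded below uniformly in $N$. Decouple the system into the labels $|i|\le R$ and two outer pieces. Apply Lemma~\ref{lem:range} to each outer piece, with labels and positions recentred at its innermost particle, $r=1/4$ and $\theta=1/8$. The sum in that lemma tends to $0$ as $t\to0$. So there is $u_0>0$, independent of $N$, such that with probability at least $1/2$ every outer particle satisfies $|X_i-i|<\frac14+\frac18(|i|-R-1)$ throughout $[0,u_0]$. Independently, and with positive probability, the $2R+1$ inner particles stay in $(-R-\frac12,R+\frac12)$ without colliding during $[0,u_0]$, and finish with $|X_0|<1$ and $\pm X_{\pm i}\in(\frac R2+1,R)$ for $1\le i\le R$. The configuration at time $u_0$ is then $R$-regular, with $V\ge R^2/4$. The Markov property gives $P(t)\ge ct^{-2z-2\varepsilon}$ for large $t$, and $\varepsilon>0$ was arbitrary.
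\end{proof}

\begin{thebibliography}{99}

\bibitem{bpss} N.~Berger, E.B.~Procaccia, D.~Schmid and D.~Sharon, Cluster-cluster model in $\Z^d$. arXiv:2608.05105 (2026).

\bibitem{bps} N.~Berger, E.B.~Procaccia and D.~Sharon, On one-dimensional cluster cluster model. arXiv:2507.03552 (2025).

\bibitem{bs} A.N.~Borodin and P.~Salminen, \emph{Handbook of Brownian Motion: Facts and Formulae}. 2nd ed., Birkh\"auser, Basel, 2002.

\bibitem{bms} A.J.~Bray, S.N.~Majumdar and G.~Schehr, Persistence and first-passage properties in nonequilibrium systems. \emph{Adv.\ Phys.} \textbf{62} (2013) 225--361.

\bibitem{dv} M.D.~Donsker and S.R.S.~Varadhan, Asymptotics for the Wiener sausage. \emph{Comm.\ Pure Appl.\ Math.} \textbf{28} (1975) 525--565.

\bibitem{ha} E.K.O.~Hell\'en and M.J.~Alava, Persistence in cluster--cluster aggregation. arXiv:cond-mat/0111367 (2001).

\bibitem{hsa1} E.K.O.~Hell\'en, P.E.~Salmi and M.J.~Alava, Cluster survival and polydispersity in aggregation. \emph{Europhys.\ Lett.} \textbf{59} (2002) 186--192.

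\bibitem{hsa2} E.K.O.~Hell\'en, P.E.~Salmi and M.J.~Alava, Cluster persistence in one-dimensional diffusion-limited cluster--cluster aggregation. \emph{Phys.\ Rev.\ E} \textbf{66} (2002) 051108.

\bibitem{kbj} M.~Kolb, R.~Botet and R.~Jullien, Scaling of kinetically growing clusters. \emph{Phys.\ Rev.\ Lett.} \textbf{51} (1983) 1123--1126.

\bibitem{kon} V.~Konarovskyi, A system of coalescing heavy diffusion particles on the real line. \emph{Ann.\ Probab.} \textbf{45} (2017) 3293--3335.

\bibitem{kr} V.~Konarovskyi and M.-K.~von Renesse, Modified massive Arratia flow and Wasserstein diffusion. \emph{Comm.\ Pure Appl.\ Math.} \textbf{72} (2019) 764--800.

\bibitem{leyvraz} F.~Leyvraz, Scaling theory and exactly solved models in the kinetics of irreversible aggregation. \emph{Phys.\ Rep.} \textbf{383} (2003) 95--212.

\bibitem{meakin} P.~Meakin, Formation of fractal clusters and networks by irreversible diffusion-limited aggregation. \emph{Phys.\ Rev.\ Lett.} \textbf{51} (1983) 1119--1122.

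\bibitem{ry} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}. 3rd ed., Springer, Berlin, 1999.

\bibitem{spouge} J.L.~Spouge, Exact solutions for a diffusion-reaction process in one dimension. \emph{Phys.\ Rev.\ Lett.} \textbf{60} (1988) 871--874.

\end{thebibliography}

\end{document}
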